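\documentclass[11pt, oneside, a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\spn}[1]{\langle #1\rangle}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\PGL}{PGL}

\title{A short classification of the large maximal cocliques of the Kneser graph on chambers of $\PG(3,q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Heering and Metsch determined the three largest cardinalities of maximal independent sets in the Kneser graph on chambers of $\PG(3,q)$, using a computer for $q\le5$, and classified the sets of these cardinalities for $q\ge7$. We give a short elementary proof, based on averaging over line spreads. It needs no computer and gives the classification for every prime power $q$.
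\end{abstract}

\noindent\textbf{Keywords:} Kneser graph on chambers, maximal independent set, line spread\\
\textbf{MSC (2020):} 05C69, 51E20, 05D05

\section{Introduction}

A \emph{chamber} of $\PG(3,q)$ is a triple $(P,h,\tau)$ of a point, a line and a plane with $P\in h\subseteq\tau$. It is \emph{opposite} to the chamber $(R,f,\mu)$ when $h$ and $f$ are skew, $P\notin\mu$ and $R\notin\tau$. The \emph{Kneser graph on chambers}, denoted by $\Gamma$, has the chambers as vertices and the opposite pairs as edges.

De Beule, Mattheus and Metsch \cite{DMM} showed by an eigenvalue argument that $\Gamma$ has independence number $(q^2+q+1)(q+1)^2$. For a point or plane $x$, the set $C(x)$ of chambers whose line is incident with $x$ attains this value. Metsch \cite{Me} proved for $q\ge43$ that all other maximal independent sets have at most $9(q+1)(5q^2+1)$ elements, and Heering and Metsch \cite{HM} then found the exact second and third largest cardinalities. We prove their main theorem in the following form.

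\begin{theorem}\label{main}
Let $q$ be any prime power, and let $M$ be a maximal independent set of $\Gamma$ with $|M|\ge 3q^3+4q^2+3q+2$.
\begin{enumerate}[\rm (a)]
\item The cardinality of $M$ is $q^4+3q^3+4q^2+3q+1$, or $3q^3+5q^2+3q+1$, or $3q^3+4q^2+3q+2$.
\item Up to duality, $M$ is one of the sets of Section \ref{examples}.
\item If $|M|=q^4+3q^3+4q^2+3q+1$, then $M=C(x)$ for a point or plane $x$.
\end{enumerate}
\end{theorem}

In \cite[Theorem 1.1]{HM}, part (b) is proved for $q\ge7$ and part (c) for $q\ge4$, and everything that concerns $q\le5$ relies on a computer search. Heering, Lansdown and Metsch \cite{HLM} later obtained (c) for all $q$. We are not aware of another proof of (a) or (b).

The new ingredient is Proposition \ref{spread}. Unless one of its lines meets the lines of all chambers of $M$, a spread carries at most $3q+1$ chambers of $M$, and it carries more than $2q+2$ only in one special situation. Averaging this bound over spreads replaces the separate estimates for lines in one or two chambers in \cite{HM}, as well as the long case distinction of \cite[Section 5]{HM}. What is left are three short cases, all valid for every $q$.

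Several ideas are taken from earlier work. The weights of lines, the $\pi$-lines and $P$-lines, and the content of Lemma \ref{weights} are from \cite{HM}, where a related idea is attributed to \cite{BB}. The triangle argument in Lemma \ref{plane} occurs in the proof of \cite[Lemma 2.6]{HM}, and the first two steps of Proposition \ref{none} resemble the proof of \cite[Lemma 2.10]{HM}. Averaging is a standard tool in the spirit of Katona \cite{Ka}. It is applied to spreads in \cite[Lemma 2.5]{HM} to bound sets of lines, and weights of spreads are used in \cite{HLM} for independent sets of maximum size. The three types of chambers in Example \ref{line} already appear in \cite[Section 3]{Me}. We prove everything that we use, apart from basic facts on $\PG(3,q)$.

\section{Preliminary results}

Throughout, $M$ is a maximal independent set of $\Gamma$. Thus a chamber lies in $M$ if and only if it is opposite to no chamber of $M$. Dualities of $\PG(3,q)$ preserve opposition, so each statement below has a valid dual.

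\begin{notation}
\begin{enumerate}[1.]
\item Two lines \emph{meet} if they are not skew, so a line meets itself. Put $\theta=q^2+q+1$, and let $\lambda=q(q+1)^2+1$ be the number of lines that meet a given line.
\item The \emph{star} of a point or plane $x$ consists of the $\theta$ lines incident with $x$. All other lines are \emph{off} $x$.
\item The elements of $M$ are the \emph{$M$-chambers}, and their lines are the \emph{$M$-lines}. The \emph{weight} of a line, or of a set of lines, is the number of $M$-chambers on it. A \emph{$2$-line} is a line of weight two.
\item A line is \emph{full} if it meets all $M$-lines.
\item Let $h$ be a line that is not full, and consider the $M$-chambers whose lines are skew to $h$. We call $h$ a \emph{$\pi$-line} if their points all lie in one plane $\pi_h$ on $h$. Dually, $h$ is a \emph{$P$-line} if their planes all contain one point $P_h$ of $h$.
\end{enumerate}
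\end{notation}

Recall that every set of pairwise meeting lines is contained in a star. A line off $x$ meets exactly $q+1$ lines of the star of $x$, and two lines off $x$ together meet at most $2q+1$ of them. A \emph{spread} is a set of $q^2+1$ pairwise skew lines. Spreads exist for all $q$.

\begin{lemma}\label{weights}
\begin{enumerate}[\rm (a)]
\item A full line has weight $(q+1)^2$.
\item A line that is both a $\pi$-line and a $P$-line has weight $2q+1$. If $h$ is only a $\pi$-line, then the $M$-chambers on $h$ are the $q+1$ chambers $(P,h,\pi_h)$. The dual holds if $h$ is only a $P$-line.
\item Every other line has weight at most two. The two $M$-chambers on a $2$-line have different points and different planes.
\item Every $\pi$-line meets all $\pi$-lines and all $2$-lines. Every $P$-line meets all $P$-lines and all $2$-lines.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a line $h$. For each $M$-chamber $c=(R,f,\mu)$ with $f$ skew to $h$, put $P_c=\mu\cap h$ and $\pi_c=\spn{h,R}$. By maximality,
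\begin{equation}\label{cross}
(P,h,\tau)\in M\quad\Longleftrightarrow\quad\text{for every such $c$, we have $P=P_c$ or $\tau=\pi_c$.}
\end{equation}
The line $h$ is full if there is no such $c$. Otherwise it is a $\pi$-line if all $\pi_c$ coincide, and a $P$-line if all $P_c$ coincide. This gives (a) and (b). In the remaining case there are $c,d$ with $P_c\ne P_d$ and $\pi_c\ne\pi_d$. Then only $(P_c,h,\pi_d)$ and $(P_d,h,\pi_c)$ can lie in $M$, which proves (c).

If $f$ is skew to a $\pi$-line $h$, then all $M$-chambers on $f$ have the same point $f\cap\pi_h$. So $f$ is neither a $\pi$-line nor a $2$-line. Together with its dual this proves (d).
\end{proof}

\begin{lemma}\label{plane}
Let $h$ be a line of a plane $\pi$. Let $(R_i,f_i,\mu_i)$, $1\le i\le k$, be $M$-chambers such that all $R_i$ lie in $\pi$ and $h,f_1,\dots,f_k$ are pairwise skew.
\begin{enumerate}[\rm (a)]
\item We have $k\le\max\{q,3\}$.
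\item If some point $P$ of $\pi$ lies in all planes $\mu_i$, then $k\le q$.
\end{enumerate}
\end{lemma}

\begin{proof}
The points $R_i$ are distinct and not on $h$, so $k\le q$ whenever they are collinear. Each $m_i=\mu_i\cap\pi$ is a line on $R_i$. Since the chambers are not opposite, the line $R_iR_j$ equals $m_i$ or $m_j$ for all $i\ne j$.

(a) Suppose that $R_1,R_2,R_3$ form a triangle. Its sides must be $m_1,m_2,m_3$. A fourth point $R_4$ would lie on at most one side, say on neither $m_1$ nor $m_2$. Then $m_4$ contains $R_1$ and $R_2$. So $R_4$ lies on $R_1R_2$, which is $m_1$ or $m_2$, a contradiction.

(b) Here $m_i=PR_i$ whenever $R_i\ne P$. Hence all $R_i$ lie on one line through $P$.
\end{proof}

\begin{prop}\label{spread}
Let $S$ be a spread without a full line. If $S$ contains a $\pi$-line and a $P$-line, possibly the same line, then $S$ has weight at most $3q+1$. Otherwise it has weight at most $2q+2$.
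\end{prop}

\begin{proof}
By Lemma \ref{weights}(d), $S$ contains at most one $\pi$-line and at most one $P$-line, and if it contains either, then it contains no $2$-line.

\underline{Case 1.} $S$ contains a $\pi$-line $h$ and a $P$-line $g$.

Then $P_g\in\pi_h$, whether or not $g=h$. Every $M$-chamber on a line of $S\setminus\{h\}$ has its point in $\pi_h$, and its plane contains $P_g$. By Lemma \ref{plane}(b), $S$ has at most $q$ $M$-lines besides $h$. So its weight is at most $(q+1)+2q$.

\underline{Case 2.} $S$ contains a $\pi$-line but no $P$-line, or dually.

Lemma \ref{plane}(a) bounds the weight by $q+1+\max\{q,3\}\le2q+2$.

\underline{Case 3.} $S$ contains a $2$-line $h$, with $M$-chambers $(P_1,h,\pi_1)$ and $(P_2,h,\pi_2)$.

By \eqref{cross}, every other $M$-chamber $(R,f,\mu)$ with $f\in S$ satisfies either $R\in\pi_1$ and $P_2\in\mu$, or $R\in\pi_2$ and $P_1\in\mu$. In each of these two classes a chamber is determined by its line. By Lemma \ref{plane}(b), the weight is at most $2+2q$.

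\underline{Case 4.} All lines of $S$ have weight at most one.

For $q=2$ the weight is at most $|S|=5$. For $q\ge3$, fix an $M$-chamber $(P,h,\pi)$ with $h\in S$, if there is one. Every other $M$-chamber on a line of $S$ has its point in $\pi$ or its plane on $P$. Lemma \ref{plane}(a) and its dual bound the weight by $1+2q$.
\end{proof}

\section{Examples}\label{examples}

The following are the examples of \cite[Section 3]{HM}, grouped into three families. We only need that they are independent. Indeed, if the maximal set $M$ is contained in one of them, then it equals that set.

\begin{example}\label{star}
For a point or plane $x$, the set $C(x)$ is independent and has $\theta(q+1)^2=q^4+3q^3+4q^2+3q+1$ elements.
\end{example}

\begin{example}\label{line}
Let $\ell$ be a line, and let each of $x$ and $y$ be a point or a plane incident with $\ell$. Let $C(\ell,x,y)$ consist of the chambers $(R,f,\mu)$ that satisfy one of the following.
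\begin{enumerate}[(i)]
\item $R\in\ell\subseteq\mu$,
\item $\ell\subseteq\mu$ and $f$ is incident with $x$,
\item $R\in\ell$ and $f$ is incident with $y$.
\end{enumerate}
Two chambers of type (ii) have meeting lines, and so do two of type (iii). In every other pair, one chamber has its point on $\ell$ and the other has its plane on $\ell$. So the set is independent. It has $(q+1)^3+2q(q^2+q)=3q^3+5q^2+3q+1$ elements.
\end{example}

For the last family, fix a point $Q$ in a plane $\sigma$. By \emph{the pencil} we mean the $q+1$ lines incident with both $Q$ and $\sigma$. A chamber $(P,h,\tau)$ with $Q\notin h\subseteq\sigma$ is of \emph{type A} and gets the \emph{label} $(m,\tau)$, where $m=QP$. A chamber $(R,g,\mu)$ with $Q\in g\not\subseteq\sigma$ is of \emph{type B} and gets the label $(n,R)$, where $n=\mu\cap\sigma$. Here $m$ and $n$ belong to the pencil. Either $\tau=\sigma$, or $Q\notin\tau$ and the label $(m,\tau)$ determines the chamber. Dually, either $R=Q$, or $R\notin\sigma$ and the label $(n,R)$ determines the chamber. Since $h$ and $g$ are skew,
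\begin{equation}\label{labels}
\text{the two chambers are non-opposite}\quad\Longleftrightarrow\quad m=n\ \text{ or }\ R\in\tau.
\end{equation}

\begin{example}\label{pencil}
Let $\ell$ be a line of the pencil, and let $R_0$ be $Q$ or a point outside $\sigma$. Take the $(q+1)^3$ chambers on the lines of the pencil, and add the chambers in one row of the table.
\begin{center}
\begin{tabular}{c|c|c}
 & type A & type B\\ \hline
(i) & $\tau=\sigma$ & $R=Q$\\
(ii) & $m=\ell$ & $n=\ell$\\
(iii) & $m=\ell$ or $R_0\in\tau$ & $n=\ell$ and $R=R_0$
\end{tabular}
\end{center}
These sets are independent by \eqref{labels}. Rows (i) and (ii) add $q^3+q^2$ chambers of each type. Row (iii) adds $2q^3+q^2$ chambers of type A. It adds $q^2$ chambers of type B if $R_0=Q$, and one if $R_0\notin\sigma$. So the cardinality is $3q^3+4q^2+3q+2$ in row (iii) with $R_0\notin\sigma$, and $3q^3+5q^2+3q+1$ in all other cases.
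\end{example}

\begin{remark}
In the notation of \cite[Example 3.2]{HM}, Example \ref{line} consists of $M_4$ ($x=y$ a point), $M_5$ ($x$ a plane, $y$ a point), $M_6$ ($x$ a point, $y$ a plane), $M_7$ ($x,y$ distinct points) and their duals. In Example \ref{pencil}, rows (i) and (ii) are $M_2$ and $M_3$. Row (iii) is the dual of $M_1$ if $R_0=Q$, and it is \cite[Example 3.5]{HM} otherwise.
\end{remark}

\section{Proof of Theorem \ref{main}}

From now on we assume that $|M|\ge t:=3q^3+4q^2+3q+2$. We will use the identities
\[
t=(2q+2)\theta+q^3-q=2q\theta+\lambda+1=(q+1)^3+2q^3+q^2+1.
\]
Let $N$ be the number of $M$-lines and $e$ the number of full lines. Propositions \ref{none}, \ref{one} and \ref{two} treat the cases $e=0$, $e=1$ and $e\ge2$. The first two rest on the following count.

\begin{lemma}\label{count}
Suppose that $e\le1$.
\begin{enumerate}[\rm (a)]
\item There are at least $(q-e)(q+1)$ $\pi$-lines and at least $(q-e)(q+1)$ $P$-lines.
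\item The full lines and the $\pi$-lines lie in the star of a point or plane $x$. The full lines and the $P$-lines lie in the star of a point or plane $y$. If $d_x$ and $d_y$ count the remaining lines of these two stars, then
\[
N\ge\lambda+1-eq^2+q\max\{d_x,d_y\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $n_\pi$ be the number of $\pi$-lines. Let $S$ be the image of a fixed spread under a uniformly random element of $\PGL(4,q)$. This group is transitive on the $(q^2+1)\theta$ lines, so each line lies in $S$ with probability $1/\theta$.

If $S$ contains a full line, then it contains no other $M$-line and has weight $(q+1)^2=2q+2+(q^2-1)$. Otherwise, by Proposition \ref{spread}, its weight is at most $2q+2$ plus $q-1$ times the number of its $\pi$-lines. Taking expectations gives
\[
t\le|M|\le(2q+2)\theta+(q^2-1)e+(q-1)n_\pi.
\]
Hence $n_\pi\ge(q-e)(q+1)$. The bound for $P$-lines is dual.

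(b) By Lemma \ref{weights}(d), the full lines and the $\pi$-lines pairwise meet, so $x$ exists. There are at least $q^2>q+1$ of these lines, and a $2$-line meets them all, so every $2$-line is incident with $x$. The same holds for $y$. Thus the number $n_2$ of $2$-lines is at most $\min\{d_x,d_y\}$. By Lemma \ref{weights},
\begin{align*}
t\le|M|&=N+e(q^2+2q)+q(\theta-e-d_x)+q(\theta-e-d_y)+n_2\\
&\le N+2q\theta+eq^2-q\max\{d_x,d_y\}.\qedhere
\end{align*}
\end{proof}

\begin{prop}\label{none}
There is a full line.
\end{prop}

\begin{proof}
Assume that $e=0$, and take $x$ and $y$ from Lemma \ref{count}. Then $N\ge\lambda+1$, so more than $q^3+q^2$ $M$-lines are off $x$. There are at least $q^2+q>2q+1$ $\pi$-lines, so
\begin{equation}\label{common}
\text{any two lines off $x$ are skew to a common $\pi$-line.}
\end{equation}

\underline{Step 1.} $x$ is a plane.

Assume that $x$ is a point. To each $M$-chamber $(R,f,\mu)$ with $f$ off $x$, assign the line $a=\spn{x,R}$ and the plane $\alpha=\spn{x,f}$. A plane on $x$ has $q^2$ lines off $x$, so at least $q+2$ planes $\alpha$ occur. These do not share a line, so there are pairs $(a,\alpha)$ and $(a',\alpha')$ with $a\ne a'$.

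Put $\gamma=\spn{a,a'}$. If a $\pi$-line $h$ lies in neither $\alpha$ nor $\alpha'$, then it is skew to the lines of both chambers, so $\pi_h=\gamma$. Hence every $\pi$-line lies in $\alpha$, $\alpha'$ or $\gamma$. As there are more than $2q+1$ $\pi$-lines, these three planes are distinct. Since $\alpha\cap\gamma\ne\alpha'\cap\gamma$, they contain exactly $3q$ lines on $x$. Thus $q^2+q\le3q$. So $q=2$, and the only line $k$ on $x$ that is not a $\pi$-line lies in none of the three planes.

Any pair $(a'',\alpha'')$ that occurs has $a''\ne a$ or $a''\ne a'$, say $a''\ne a$. The same argument shows that $k\not\subseteq\alpha''$ and $\alpha''\ne\spn{a,a''}$. The latter implies $\alpha''\ne\gamma$. Only four planes on $x$ do not contain $k$, and $\gamma$ is one of them. So at most $3<q+2$ planes $\alpha''$ occur, a contradiction.

\underline{Step 2.} The plane $\sigma=x$ contains the points of all $M$-chambers.

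More than $\theta$ $M$-lines are off $\sigma$, so two of them, $f\ne f'$, meet $\sigma$ in the same point $F$. Let $R$ and $R'$ be points of $M$-chambers on $f$ and $f'$. If $R\ne R'$, then the line $RR'$ is off $\sigma$, and \eqref{common} gives a $\pi$-line $h$ skew to $f$ and $RR'$. As $F\notin h$, it is also skew to $f'$. But then $\pi_h$ contains the skew lines $h$ and $RR'$, which is impossible. Hence $R=R'=F$.

Every $M$-line $f''$ off $\sigma$ is skew to a $\pi$-line $h$ that is also skew to $f$. Then $\pi_h=\spn{h,F}=\sigma$, so the $M$-chambers on $f''$ have their points in $\sigma$, as claimed. This also shows that $\sigma$ is the plane of an $M$-chamber.

\underline{Step 3.} The contradiction.

By duality, $y$ is a point $Q$ that lies in the planes of all $M$-chambers. In particular $Q\in\sigma$. Let $Z$ be the set of $M$-lines that are off both $Q$ and $\sigma$. Then
\[
|Z|\ge N-(2q^2+q+1)>q^3.
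\]
The only $M$-chamber on $f\in Z$ is $(f\cap\sigma,f,\spn{f,Q})$. Its plane meets $\sigma$ in the line $m(f)$ joining $Q$ and $f\cap\sigma$. It follows that skew lines $f,f'\in Z$ satisfy $m(f)=m(f')$.

Since $|Z|>\theta$, there are skew lines $f,f'\in Z$. Put $m=m(f)$ and $Z_0=\{g\in Z\mid m(g)=m\}$. A line of $Z\setminus Z_0$ meets $f$ and $f'$ in points outside $\sigma$, so $|Z\setminus Z_0|\le q^2$. Each of the $q$ points of $m\setminus\{Q\}$ is on $q^2$ lines off $\sigma$, so $|Z_0|\le q^3$. Hence there is a line $g\in Z\setminus Z_0$. Every line of $Z_0$ joins a point of $m\setminus\{Q\}$ to a point of $g$ outside $\sigma$, so in fact $|Z_0|\le q^2$. Therefore $|Z|\le2q^2\le q^3$, a contradiction.
\end{proof}

\begin{prop}\label{one}
If there is exactly one full line $\ell$, then $M$ is as in Example \ref{line}.
\end{prop}

\begin{proof}
Take $x$ and $y$ from Lemma \ref{count}; both are incident with $\ell$. All $M$-lines meet $\ell$, so $N\le\lambda$. Lemma \ref{count}(b) now shows that $d_x,d_y\le q-1$, and that fewer than $q^2$ lines meeting $\ell$ fail to be $M$-lines.

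For a point $X\in\ell$ and a plane $\Sigma\supseteq\ell$, let the \emph{cell} $(X,\Sigma)$ consist of the $q$ lines other than $\ell$ that are incident with $X$ and $\Sigma$. Lines in the cells $(X,\Sigma)$ and $(X',\Sigma')$ are skew exactly when $X\ne X'$ and $\Sigma\ne\Sigma'$. Apart from $\ell$, the star of $x$ is a union of $q+1$ cells. Since $d_x\le q-1$, two of these cells consist entirely of $\pi$-lines.

Let $(X,\Sigma)$ be such a cell. We claim that $\pi_h=\Sigma$ for each of its lines $h$. Otherwise take a second line $h'$ of the cell. Then $m=\pi_h\cap\pi_{h'}$ is a line on $X$ different from $\ell$. An $M$-chamber whose line is in a cell $(X',\Sigma')$ with $X'\ne X$ and $\Sigma'\ne\Sigma$ has its point on $m\setminus\{X\}$, which forces $\Sigma'=\spn{\ell,m}$. So at least $q(q-1)$ cells contain no $M$-line. These cells contain at least $q^2$ lines, a contradiction.

Now let $(R,f,\mu)\in M$. If $f$ is off $x$, then $f$ is skew to the lines of one of our two cells, say $(X,\Sigma)$. The claim gives $R\in f\cap\Sigma$, so $R\in\ell$. Together with the dual statement, we obtain
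\begin{equation}\label{offx}
f\text{ off }x\ \Longrightarrow\ R\in\ell,\qquad\qquad f\text{ off }y\ \Longrightarrow\ \ell\subseteq\mu.
\end{equation}
Assume that $(R,f,\mu)\notin C(\ell,x,y)$. Then \eqref{offx} shows that $R\notin\ell$, that $\ell\not\subseteq\mu$, and that $f$ is incident with both $x$ and $y$. As $f\ne\ell$ is not full, some $M$-chamber $(R',f',\mu')$ has $f'$ skew to $f$. The line $f'$ is off $x$ and off $y$, so $R'\in\ell\subseteq\mu'$. Both $\mu\cap\ell$ and $\mu'\cap f$ are the point $f\cap\ell$, which is neither $R'$ nor $R$. So the two chambers are opposite, a contradiction. Hence $M\subseteq C(\ell,x,y)$.
\end{proof}

\begin{prop}\label{two}
If there are at least two full lines, then $M$ is, up to duality, as in Example \ref{star} or Example \ref{pencil}.
\end{prop}

\begin{proof}
Two full lines meet in a point $Q$ and span a plane $\sigma$, and every $M$-line is incident with $Q$ or $\sigma$. Let $A$ and $B$ be the sets of $M$-chambers of types A and B. If one of them is empty, then $M\subseteq C(Q)$ or $M\subseteq C(\sigma)$, so we assume that both are non-empty. The other $M$-chambers have their lines in the pencil, so
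\begin{equation}\label{AB}
|A|+|B|>2q^3+q^2.
\end{equation}
We will use that a point outside $\sigma$ lies in $q^2$ planes missing $Q$, and that two such points lie together in at most $q$ of them.

\underline{Case 1.} All labels of $B$ have the same line $n=\ell$, or dually all labels of $A$ have the same line.

By duality we assume the former. If all labels of $A$ have $m=\ell$, then $M$ is contained in the set of Example \ref{pencil}(ii). If all chambers of $B$ have the same point, then by \eqref{labels} it is contained in a set of Example \ref{pencil}(iii).

Assume that neither holds. For each label $(m,\tau)$ of $A$ with $m\ne\ell$, the plane $\tau$ contains the points of all chambers of $B$, and there are at least two such points. So $\tau\ne\sigma$, and these points lie in $\tau\setminus\sigma$. Hence $|B|\le q^2$, and at most $q\cdot q$ chambers of $A$ have $m\ne\ell$. At most $q^3+q^2$ have $m=\ell$. Thus $|A|+|B|\le q^3+3q^2\le 2q^3+q^2$, contradicting \eqref{AB}.

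\underline{Case 2.} Neither $m$ is constant on $A$ nor $n$ on $B$.

No line $h$ of a chamber of $A$ is a $P$-line, since this would force $n=QP_h$ on $B$. Dually, no line of a chamber of $B$ is a $\pi$-line. None of these lines is full, so they all have weight at most $q+1$, and $|A|,|B|\le q^3+q^2$. Now \eqref{AB} gives $|A|,|B|>q^3\ge2q^2$. Each of $A$ and $B$ uses at most $q^2$ lines, so $A$ uses a $\pi$-line $h$ and $B$ uses a $P$-line $g$. The points of $B$ lie in $\pi_h$, and the planes of $A$ contain $P_g$.

If $\pi_h=\sigma$, then all points of $B$, including $P_g$, equal $Q$. So all planes of $A$ equal $\sigma$, and $M$ is contained in the set of Example \ref{pencil}(i).

Otherwise $Q\notin\pi_h$, so all points of $B$ are outside $\sigma$, and each is in at most $q+1$ chambers of $B$. As $|B|>q+1$, some label $(n,R)$ of $B$ has $R\ne P_g$. The planes of $A$ contain $P_g\notin\sigma$ and hence miss $Q$. So at most $q^2$ chambers of $A$ have $m=n$. The planes of the others contain both $P_g$ and $R$, so there are at most $q\cdot q$ of those. Thus $|A|\le2q^2$, a contradiction.
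\end{proof}

Propositions \ref{none}, \ref{one} and \ref{two} prove part (b) of Theorem \ref{main}. Parts (a) and (c) follow from the cardinalities computed in Section \ref{examples}.

\end{document}
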